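# A short proof that optimal contracts for ultra rewards can be computed in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldman and Yashin proved that an optimal contract for an ultra reward function with additive costs can be computed in polynomial time. The main step is to show that there are at most $n(n+1)/2$ critical values. We derive this directly from the definition of an ultra function. A single greedy run, with ties broken toward the costlier action, finds a utility-maximizing set that is heaviest for every nonnegative weight vector ordered like the costs. One choice of weights shows that this set is the agent's best response, and another bounds the number of critical values. No genericity assumption or classification of transitions is needed. The same proof covers costs that are the sum of an additive and a symmetric function, where it improves Feldman and Yashin's bound from $O(n^4)$ to $n(n+1)/2$.

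## 1. The problem and the results

### The model

An agent chooses a subset $S$ of the actions $[n]=\{1,\dots,n\}$. The principal's expected reward is $f(S)$, where $f:2^{[n]}\to[0,1]$ is monotone, satisfies $f(\emptyset)=0$, and is accessed by value queries. For $w\in\mathbb R^n$ we write $w(S)=\sum_{i\in S}w_i$. The agent's cost is $c(S)$ for a given vector $c\ge 0$. We number the actions so that
$$0\le c_1\le c_2\le\dots\le c_n .$$
Equal costs and zero costs are allowed.

A contract $\alpha\in[0,1]$ pays the agent an $\alpha$-fraction of the reward. Put
$$u_\alpha(S)=\alpha f(S)-c(S),\qquad U(\alpha)=\max_S u_\alpha(S),\qquad D(\alpha)=\{S: u_\alpha(S)=U(\alpha)\}.$$
A *best response* to $\alpha$ is a member of $D(\alpha)$ with the largest reward, and $V(\alpha)$ denotes that reward. An *optimal contract* maximizes $(1-\alpha)V(\alpha)$ over $[0,1]$. A *critical value* is a point of $(0,1]$ at which $V$ jumps.

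Each set $S$ defines a line $\alpha\mapsto u_\alpha(S)$ on $\mathbb R$, of slope $f(S)$. The function $U$ is the upper envelope of these lines, so it is convex and piecewise linear. Its slope immediately to the right of $\alpha$ is $V(\alpha)$, and its breakpoints in $(0,1]$ are the critical values.

### Ultra functions

A chain $\emptyset=S_0\subset S_1\subset\dots\subset S_n=[n]$ is *greedy* for a set function $h$ if each $S_k$ equals $S_{k-1}+x$ for some $x\notin S_{k-1}$ maximizing $h(S_{k-1}+x)$. Here $S+x$ means $S\cup\{x\}$.

**Definition** (Dress and Terhalle [3]). The function $f$ is *ultra*, or *well-layered*, if for every $w\in\mathbb R^n$, every greedy chain for $f+w$, and every $k$, the set $S_k$ maximizes $f+w$ among sets of size $k$.

This is also the first definition given by Feldman and Yashin [7]. They take $w$ to be minus a nonnegative price vector. That is equivalent, because adding a constant to all coordinates of $w$ changes no comparison between sets of equal size. The name "ultra" is due to Lehmann [9], who gives equivalent exchange axioms that we will not need. The class strictly contains the gross substitutes functions.

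**Theorem 1** (Feldman and Yashin [7, Theorems 3.1 and 3.3]). *If $f$ is ultra and $c$ is additive, there are at most $n(n+1)/2$ critical values, and an optimal contract can be computed in polynomial time using value queries.*

The algorithm below uses $O(n^4)$ value queries and arithmetic operations.

### Previous proofs

Dütting, Ezra, Feldman and Kesselheim [4] introduced the model and proved Theorem 1 for gross substitutes. They also showed that $\Omega(n^2)$ critical values can occur in that class. Their upper bound has four steps:

1. Define generic costs, for which ties occur one at a time.
2. For generic costs, classify how the best response can change at a critical value.
3. Check that each kind of change increases the potential $r(S)=\sum_{i\in S}i$.
4. Show that any instance can be perturbed into a generic one without decreasing the number of critical values.

I know of two earlier proofs for ultra functions, and both follow this plan.

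Feldman and Yashin [7] carry out step 2 by comparing the greedy runs at $\alpha$ and $\alpha-\varepsilon$, iteration by iteration. They prove separately that greedy breaks ties in the principal's favor.

Baldwin, Dütting, Feldman and Schlesinger [1] give a geometric proof of an $O(n^2)$ bound through the theory of demand types. They show that ultra functions lie in a class called *All Substitutes and Complements*. They apply the potential $r$ to that class under a "facet-piercing" form of genericity, and then remove this assumption by perturbation. Their class is larger than the one treated here.

### What is new

We keep the potential $r$ of [4] and dispense with steps 1, 2 and 4. They are replaced by Lemma 3, which examines one greedy run at one value of $\alpha$ and allows any number of simultaneous ties. Its proof applies the definition of ultra twice. The same lemma shows that the run returns a best response, so that fact needs no separate argument.

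The proof also gives the second theorem of [7], with a better bound.

**Theorem 2.** *Let $f$ be ultra, and let the cost be $c(S)=p(S)+g(|S|)$, where $p\in\mathbb R^n_{\ge0}$ and $0=g(0)\le g(1)\le\dots\le g(n)$. There are at most $n(n+1)/2$ critical values, and an optimal contract can be computed with $O(n^4)$ value queries and arithmetic operations.*

For these costs, [7] proves polynomial-time solvability and the bound $n^2(n+1)(n+2)/2$, through a further analysis of truncated reward functions. I know of no better earlier bound. The quadratic bound has the right order, by the lower bound of [4].

The proofs below rely on no outside results.

## 2. The greedy set

Fix $\alpha>0$. Since $u_\alpha+w=\alpha\,\bigl(f+(w-c)/\alpha\bigr)$, the definition of ultra says:

> **(WL)** For every $w\in\mathbb R^n$, each member of a greedy chain for $u_\alpha+w$ maximizes $u_\alpha+w$ among sets of its size.

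Build the greedy chain $S_0\subset\dots\subset S_n$ for $u_\alpha$, **breaking ties toward the largest index**. Let $G_\alpha$ be the **largest** member of the chain among those of highest utility $u_\alpha$. Computing $G_\alpha$ takes $O(n^2)$ value queries and arithmetic operations.

**Lemma 3.** *We have $G_\alpha\in D(\alpha)$. Moreover, if $0\le w_1\le\dots\le w_n$, then $w(S)\le w(G_\alpha)$ for every $S\in D(\alpha)$.*

*Proof.* Let $S\in D(\alpha)$ and $k=|S|$. By (WL) for $u_\alpha$, we have $S_k\in D(\alpha)$. Hence $G_\alpha\in D(\alpha)$ and $S_k\subseteq G_\alpha$.

For small enough $\varepsilon>0$, the same chain is greedy for $u_\alpha+\varepsilon w$. Indeed, the finitely many strict comparisons in the run remain strict, and each tie was won by the larger index, whose weight is at least as large. So (WL) gives
$$u_\alpha(S)+\varepsilon w(S)\le u_\alpha(S_k)+\varepsilon w(S_k).$$
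Since $u_\alpha(S)=u_\alpha(S_k)$ and $w\ge0$, we get $w(S)\le w(S_k)\le w(G_\alpha)$. ∎

The lemma is an analogue of Gale's theorem [8] that the greedy basis of a matroid is optimal simultaneously for all weights with a given order.

**Corollary 4.**

(a) *$G_\alpha$ is a best response to $\alpha$.*

(b) *$G_\alpha$ is the unique maximizer of $r(S)=\sum_{i\in S}i$ over $D(\alpha)$.*

*Proof.* (a) By Lemma 3 with $w=c$, the set $G_\alpha$ has the largest cost in $D(\alpha)$. Every $S\in D(\alpha)$ satisfies $\alpha f(S)=U(\alpha)+c(S)$, so $G_\alpha$ also has the largest reward.

(b) Write
$$r(S)=\sum_{j=1}^n \bigl|S\cap\{j,\dots,n\}\bigr|.$$
By Lemma 3 with $w$ the indicator vector of $\{j,\dots,n\}$, the set $G_\alpha$ maximizes each of these $n$ terms over $D(\alpha)$. The $n$ terms determine $S$, so every other member of $D(\alpha)$ is strictly smaller in some term. ∎

## 3. Proof of Theorem 1

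### Counting the critical values

Suppose the critical values are $\alpha_1<\dots<\alpha_m$ with $m\ge1$, and choose any $\alpha_0\in(0,\alpha_1)$. Let $1\le i\le m$.

By Corollary 4(a), the line of $G_{\alpha_{i-1}}$ touches $U$ at $\alpha_{i-1}$ and has slope $V(\alpha_{i-1})$. It therefore coincides with $U$ up to the next breakpoint $\alpha_i$, so $G_{\alpha_{i-1}}\in D(\alpha_i)$. Also $G_{\alpha_{i-1}}\ne G_{\alpha_i}$, because their rewards are $V(\alpha_{i-1})<V(\alpha_i)$. Corollary 4(b) now gives
$$0\le r(G_{\alpha_0})<r(G_{\alpha_1})<\dots<r(G_{\alpha_m})\le \frac{n(n+1)}2 .$$
These numbers are integers, so $m\le n(n+1)/2$.

### Computing an optimal contract

What remains is the standard method of Eisner and Severance [6], used for contracts in [2, 5]. We include its proof for completeness.

Put $G_0=\emptyset$, which lies in $D(0)$. For $\alpha\in[0,1]$, let $\ell_\alpha$ be the line of $G_\alpha$. It lies weakly below $U$ and touches $U$ at $\alpha$. Given $\ell_a$ and $\ell_b$ with $a<b$, the following procedure computes $U$ on $[a,b]$.

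1. Find the leftmost $\gamma\in[a,b]$ with $\ell_a(\gamma)=\ell_b(\gamma)$. It exists because $\ell_a(a)\ge\ell_b(a)$ and $\ell_a(b)\le\ell_b(b)$. Compute $G_\gamma$, and hence $\ell_\gamma$ and $U(\gamma)$.
2. If $U(\gamma)=\ell_a(\gamma)$, report that $U=\ell_a$ on $[a,\gamma]$ and $U=\ell_b$ on $[\gamma,b]$.
3. Otherwise, recurse on $[a,\gamma]$ and $[\gamma,b]$.

Step 2 is correct by convexity: each reported line lies weakly below $U$ and agrees with $U$ at both ends of its interval.

In step 3, the line $\ell_\gamma$ is strictly above $\ell_a$ and $\ell_b$ at $\gamma$, while $\ell_\gamma(a)\le\ell_a(a)$ and $\ell_\gamma(b)\le\ell_b(b)$. Hence $a<\gamma<b$, and the slope $V(\gamma)$ of $\ell_\gamma$ lies strictly between the slopes of $\ell_a$ and $\ell_b$. The recursion splits this range of slopes at $V(\gamma)$, so different executions of step 3 find different values of $V$.

The function $V$ takes $m+1$ values on $[0,1]$, where $m\ge 0$ is the number of critical values. Started on $[0,1]$, the procedure therefore executes step 3 at most $m+1$ times and makes at most $2m+3=O(n^2)$ calls. Each call needs at most one greedy run, for a total of $O(n^4)$ value queries and arithmetic operations.

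We now have $O(n^2)$ intervals $[s,t]$, with $s<t$, that cover $[0,1]$ and on each of which $U$ has a known constant slope $v\ge0$. On $[s,t)$ the principal's utility is $(1-\alpha)v$, which is largest at $\alpha=s$. At $\alpha=1$ her utility is $0$. So a left endpoint $s$ maximizing $(1-s)v$ is an optimal contract.

Finally, every contract examined is $0$, $1$, or a ratio $\bigl(c(T)-c(S)\bigr)/\bigl(f(T)-f(S)\bigr)$. For rational data, all numbers computed therefore have bit length polynomial in that of the costs and the oracle answers. ∎

## 4. Proof of Theorem 2

Number the actions so that $p_1\le\dots\le p_n$. Property (WL) still holds for $u_\alpha=\alpha f-c$, because it compares only sets of equal size, and $g$ cancels in every such comparison. The proof of Lemma 3 used only (WL), so the lemma still holds.

The only other use of additivity was in Corollary 4(a), to show that $G_\alpha$ has the largest cost in $D(\alpha)$. Let $S\in D(\alpha)$. Lemma 3 with $w=p$ gives $p(S)\le p(G_\alpha)$, and with $w=(1,\dots,1)$ it gives $|S|\le|G_\alpha|$. Since $g$ is nondecreasing, $c(S)\le c(G_\alpha)$. The rest of Corollary 4 and all of Section 3 apply unchanged. ∎
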